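\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bII}{\overline{\mathcal{I}}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\gsc}{\mathfrak{c}}
\newcommand{\gsd}{\mathfrak{d}}
\newcommand{\gse}{\mathfrak{e}}
\newcommand{\ser}{\langle\langle X\rangle\rangle}
\newcommand{\modcomp}{\mathbin{\tilde{\circ}}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}

\title[Forest formula for rooted circle trees]{A short proof of the forest formula for\\ the output feedback Hopf algebra}
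\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duffaut Espinosa, Ebrahimi-Fard and Gray showed that rooted circle trees generate a Hopf algebra, that its antipode obeys a cancellation free forest formula, and that it is the Hopf algebra of multivariable output feedback. All three statements are derived here from the Leibniz rule and one observation about the last vertex of a tree.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

A Fliess operator describes a nonlinear input-output system by a formal series in noncommuting letters \cite{Fliess}. To find the series of a feedback loop built from such operators, one has to invert an element of a group of series. Gray and Duffaut Espinosa \cite{GD} expressed this inverse through the antipode of a Hopf algebra, Foissy \cite{Foissy} found a connected grading for it, and the multivariable case was settled in \cite{GDE}. Duffaut Espinosa, Ebrahimi-Fard and Gray \cite{DEG} then gave a combinatorial model. Their result has three parts: extraction of subtrees turns rooted circle trees into a Hopf algebra; its antipode is given by a forest formula in the style of Zimmermann \cite{Zimmermann}, without cancellations; and this Hopf algebra is that of the feedback group.

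Each part has its own combinatorial argument in \cite{DEG}. Coassociativity comes from a correspondence between iterated quotients. The forest formula is matched with the recursion for the antipode by grouping forests according to their maximal members. The isomorphism comes from a decomposition at the first vertex, together with recursions imported from \cite{GDE}. Later, Menous and Patras \cite{MP} obtained a forest formula for every right-handed polynomial Hopf algebra (see \cite{CP} for a corrected symmetry factor). Their proof expands all iterated coproducts and evaluates an alternating sum over linearizations of trees. It takes the Hopf algebra as given, so the first and third parts remain to be proved separately.

The proof below has one combinatorial step, Lemma~\ref{lem:last}: a vertex appended at the end of a tree joins exactly one piece of a forest and, if it is white, may also start a new piece. The sum over the choice of piece is the Leibniz rule. As a consequence, coassociativity and the antipode identities need only be tested on trees with one vertex, where they are evident. No quotient is iterated, and the forest sum is shown to be the antipode without appeal to coassociativity, the grading or the usual antipode recursion. The link with feedback then follows from the definition of the composition product. No result of the papers above is assumed, and the group property of the feedback product is obtained on the way.

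The derivations that serve as tools are not new. Ebrahimi-Fard and Gray \cite{EG} introduced them on the coordinate maps of the feedback group under the name of right-augmentation operators. Read as identities for the coproduct and antipode of that Hopf algebra, the recursions \eqref{eq:DeltaD} and \eqref{eq:ZD} belong to the derivation method of \cite{EG,BGDE,DEG2}, which is the closest earlier work. The contribution here is to read both recursions directly off the sums over extractions, before any Hopf structure is known, and to deduce the whole result of \cite{DEG} from them. The expansion of iterated derivations by growing trees goes back to Cayley \cite{Cayley}, and \eqref{eq:DeltaD} has the same shape as the rule for natural growth in \cite{CK,CM}. The series $\Gamma$ of Section~\ref{sect:feedback} is an algebraic form of Fliess's formula for coefficients as iterated Lie derivatives \cite{Fliess}, which was applied to networks in \cite{GE}.

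\smallskip

Section~\ref{sect:prelim} sets the conventions. Section~\ref{sect:rct} constructs the Hopf algebra, and Subsection~\ref{ssect:forest} proves the forest formula. Section~\ref{sect:feedback} makes the identification with output feedback.

\section{Preliminaries}
\label{sect:prelim}

Let $k$ be a field of characteristic zero. Unless otherwise indicated, algebras are commutative and unital over $k$, with product $\mu$ and unit $\un$. Inside an operator, an element of an algebra stands for multiplication by that element. If $f\colon A\to B$ is an algebra morphism and $D$, $E$ are derivations of $A$, $B$, then the elements on which $fD$ and $Ef$ agree form a subalgebra. An identity $fD=Ef$ may therefore be checked on generators.

Given an algebra morphism $\Delta\colon A\to A\otimes A$, the convolution of linear maps $f,g\colon A\to A$ is $f\star g:=\mu(f\otimes g)\Delta$. By commutativity, it is an algebra morphism whenever $f$ and $g$ are. The antipode of a bialgebra with counit $\varepsilon$ is the unique map $S$, if there is one, with $S\star\id=\id\star S=\varepsilon(\cdot)\un$ \cite{Sweedler}.

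Fix $m\ge1$, and let $X^*$ be the set of words over $X=\{x_0,x_1,\ldots,x_m\}$, including the empty word $\emptyset$. The index $j$ ranges over $0,\ldots,m$. The indices $i,l,n$ range over $1,\ldots,m$, and such an index is summed when it occurs twice in a product. For operators $E_0,\ldots,E_m$ and a word $\eta=x_{j_1}\cdots x_{j_p}$, put
\[
  E_\eta:=E_{j_p}\cdots E_{j_1},\qquad E_\emptyset:=\id .
\]

\section{Rooted circle trees and their Hopf algebra}
\label{sect:rct}

The objects in the next two definitions are those of \cite{DEG}, in lighter notation.

\begin{defn}
For $1\le i\le m$ and $\eta=x_{j_1}\cdots x_{j_p}$, the \emph{rooted circle tree} (rct) $c=c^i_\eta$ has the vertex set $V=\{0<1<\cdots<p\}$, drawn clockwise on a circle. The \emph{root} $0$ has index $i$, and each \emph{internal vertex} $q\ge1$ is decorated by $x_{j_q}$. An internal vertex is \emph{white} if its letter is $x_0$ and \emph{black} otherwise.
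\end{defn}

Let $\HH$ be the polynomial algebra on all rcts. It is graded by
\[
  \deg c^i_\eta:=1+|x_{j_1}|+\cdots+|x_{j_p}|,\qquad |x_0|:=2,\quad |x_1|=\cdots=|x_m|:=1 .
\]
The one-vertex trees are written $y^i:=c^i_\emptyset$.

\begin{defn}
A nonempty set of internal vertices of $c$ is an \emph{admissible subset} if its minimum is white. An \emph{extraction} of $c$ is a possibly empty family $\II$ of admissible subsets with distinct minima, any two of which are nested or disjoint. It is an \emph{admissible extraction} if any two are disjoint.
\end{defn}

Under inclusion, $\bII:=\II\cup\{V\}$ is a tree with root $V$. The \emph{children} of $J\in\bII$ are the maximal members of $\II$ strictly contained in $J$. Attach a summation index $n_J$ to each $J\in\II$, and set $n_V:=i$. The \emph{piece} $[J]$ is the rct made from the ordered, decorated set $J$ as follows: $\min J$ becomes the root, with index $n_J$, and each child $K$ of $J$ is erased except for the vertex $\min K$, which is redecorated by $x_{n_K}$. In the product of all pieces, each $n_J$ with $J\in\II$ occurs twice and is therefore summed.

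For example, the extraction $\{\{1,3\},\{2\},\{3\}\}$ of $c^i_{x_0x_0x_0}$, with indices $n_1,n_2,n_3$, has the pieces
\[
  [V]=c^i_{x_{n_1}x_{n_2}},\qquad [\{1,3\}]=c^{n_1}_{x_{n_3}},\qquad [\{2\}]=y^{n_2},\qquad [\{3\}]=y^{n_3}.
\]

The coproduct of \cite{DEG} is the algebra morphism $\Delta\colon\HH\to\HH\otimes\HH$ given on rcts by
\begin{equation}
\label{eq:coprod}
  \Delta(c):=\un\otimes c+\sum_{\II\ \mathrm{admissible}}[V]\otimes\prod_{J\in\II}[J].
\end{equation}
The empty extraction contributes $c\otimes\un$. In particular, $\Delta(y^i)=y^i\otimes\un+\un\otimes y^i$, that is, $y^i$ is primitive.

Let $D_j$ be the derivation of $\HH$ that appends a last vertex, $D_jc^i_\eta:=c^i_{\eta x_j}$. Since $c^i_\eta=D_\eta y^i$, any linear map $f$ defined on $\HH$ satisfies
\begin{equation}
\label{eq:principle}
  fD_j=E_jf\ \text{ for all }j\quad\Longrightarrow\quad f(c^i_\eta)=E_\eta f(y^i).
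\end{equation}
The following lemma describes the effect of $D_j$ on extractions.

\begin{lem}
\label{lem:last}
Let $c$ be an rct, and let $v$ be the last vertex of $D_jc$. Every extraction of $D_jc$ arises exactly once in the following way. Choose an extraction $\II$ of $c$ and a set $J\in\bII$, adjoin $v$ to all sets of $\bII$ that contain $J$, and then do one of two things.
\begin{enumerate}
\item[(a)] Stop. The piece $[J]$ becomes $D_j[J]$.
\item[(b)] Provided that $j=0$, add the member $\{v\}$, with index $n$. The piece $[J]$ becomes $D_n[J]$, and there is a new piece $y^n$.
\end{enumerate}
The other pieces do not change. The resulting extraction is admissible if and only if $\II$ is admissible and, in case \textup{(b)}, $J=V$.
\end{lem}

\begin{proof}
The sets containing $J$ form a chain, so adjoining the largest vertex $v$ to them preserves minima, inclusions and disjointness. The set $\{v\}$ is nested in or disjoint from every other set, and it is admissible exactly when $j=0$. Hence (a) and (b) produce extractions.

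Conversely, take an extraction of $D_jc$, include the full vertex set, and discard $\{v\}$ if it is present. The remaining sets that contain $v$ form a nonempty chain, so they are the supersets of a smallest one, $J\cup\{v\}$. Deleting $v$ changes neither the minima nor which pairs are nested or disjoint. This recovers $\II$ and $J$ uniquely.

The vertex $v$ lies in no former child of $J$, so it becomes the last vertex of the piece of $J$, with letter $x_j$ in case (a) and $x_n$ in case (b). In any larger set it is a nonminimal vertex of a child and is erased. Finally, $\{v\}$ is disjoint from all other members of the extraction exactly when $J=V$.
\end{proof}

\begin{thm}
\label{thm:hopf}
With the coproduct \eqref{eq:coprod}, $\HH$ is a connected graded Hopf algebra, commutative and not cocommutative.
\end{thm}

\begin{proof}
Expand $\Delta(D_jc)$ by Lemma~\ref{lem:last}. Case (a) applies $D_j$ to each factor in turn of every term of the sum in \eqref{eq:coprod}. Case (b) applies $D_n\otimes y^n$ to each such term. The extra term $\un\otimes c$ obeys the same rule, because derivations annihilate $\un$. Thus, on rcts and hence on all of $\HH$,
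\begin{equation}
\label{eq:DeltaD}
  \Delta D_j=\hat D_j\Delta,\qquad
  \hat D_j:=D_j\otimes\id+\id\otimes D_j+\delta_{j0}\,D_n\otimes y^n ,
\end{equation}
where $\hat D_j$ is a derivation of $\HH\otimes\HH$.

By \eqref{eq:DeltaD} and the primitivity of $y^n$, both $f=(\Delta\otimes\id)\Delta$ and $f=(\id\otimes\Delta)\Delta$ satisfy $fD_j=E_jf$ with the same operator
\begin{align*}
  E_j={}&D_j\otimes\id\otimes\id+\id\otimes D_j\otimes\id+\id\otimes\id\otimes D_j\\
  &+\delta_{j0}\big(D_n\otimes y^n\otimes\id+D_n\otimes\id\otimes y^n+\id\otimes D_n\otimes y^n\big).
\end{align*}
The two morphisms agree on the primitive elements $y^i$, so by \eqref{eq:principle} they are equal. This is coassociativity.

By \eqref{eq:coprod}, the morphism $\varepsilon$ that annihilates every rct is a counit. Since $\hat D_j$ raises the degree by $|x_j|$, the map $\Delta$ is graded, and only scalars have degree zero. The term $c^i_{x_n}\otimes y^n$ of $\Delta(c^i_{x_0})$ excludes cocommutativity. An antipode is exhibited in the proof of Theorem~\ref{thm:forest}.
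\end{proof}

\subsection{Forest formula for the antipode of $\HH$}
\label{ssect:forest}

The antipode is obtained by summing over all extractions, with a minus sign for each piece.

\begin{thm}
\label{thm:forest}
For every rct $c$,
\begin{equation}
\label{eq:forest}
  S(c)=\sum_{\II}\ \prod_{J\in\bII}\big(-[J]\big),
\end{equation}
where $\II$ runs through the extractions of $c$. No cancellation occurs in this sum.
\end{thm}

In \cite{DEG} the summand is called $\chi(t^i_{\II})$. It is defined there along the tree $\bII$ by the rule $\chi(J)=-[J]\prod_K\chi(K)$, where $K$ runs through the children of $J$. The value at the root $V$ is the product in \eqref{eq:forest}, so the two formulas agree term by term.

\begin{proof}
Let $Z\colon\HH\to\HH$ be the algebra morphism given on rcts by the right-hand side of \eqref{eq:forest}, so that $Z(y^i)=-y^i$. Expand $Z(D_jc)$ by Lemma~\ref{lem:last}. Case (a) applies $D_j$ to each factor in turn, and case (b) applies $-y^nD_n$ to each factor in turn. Therefore
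\begin{equation}
\label{eq:ZD}
  ZD_j=\check D_jZ,\qquad \check D_j:=D_j-\delta_{j0}\,y^nD_n ,
\end{equation}
where $\check D_j$ is a derivation of $\HH$. For $a,b\in\HH$ it follows that
\begin{align*}
  \mu(Z\otimes\id)\hat D_j(a\otimes b)
    &=(\check D_jZa)\,b+(Za)\,D_jb+\delta_{j0}\,y^n(D_nZa)\,b=D_j\big((Za)\,b\big),\\
  \mu(\id\otimes Z)\hat D_j(a\otimes b)
    &=(D_ja)\,Zb+a\,\check D_jZb-\delta_{j0}\,y^n(D_na)\,Zb=\check D_j(a\,Zb).
\end{align*}
Together with \eqref{eq:DeltaD}, these identities give
\[
  (Z\star\id)D_j=D_j(Z\star\id),\qquad (\id\star Z)D_j=\check D_j(\id\star Z).
\]
Both convolutions send $y^i$ to $y^i-y^i=0$, so by \eqref{eq:principle} they annihilate every rct. Being algebra morphisms, they equal $\varepsilon(\cdot)\un$. Hence $Z$ is the antipode.

A monomial with $r$ factors can occur in \eqref{eq:forest} only with the sign $(-1)^r$. Since $\HH$ is a polynomial algebra on the rcts, no terms cancel.
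\end{proof}

As an illustration, $S(c^i_{x_0})=-\check D_0y^i=-c^i_{x_0}+c^i_{x_n}y^n$. A second application of $\check D_0$ produces one term for each of the six extractions of $c^i_{x_0x_0}$:
\[
  S(c^i_{x_0x_0})=-c^i_{x_0x_0}+c^i_{x_0x_l}y^l+c^i_{x_nx_0}y^n+c^i_{x_n}c^n_{x_0}
  -c^i_{x_nx_l}y^ny^l-c^i_{x_n}c^n_{x_l}y^l .
\]

\begin{rem}
The algebra $\HH$ is denoted $\HH^\circ_X$ in \cite{DEG}. That paper also uses a bicolored version $\HH^\circ_f$, in which the letters of black vertices are suppressed. This section applies to it word for word, with $D_1=\cdots=D_m$ the derivation that appends a black vertex.
\end{rem}

\section{Fliess operators and the output feedback group}
\label{sect:feedback}

Now let $k=\re$. A series $\gse\in\re\ser$ is written $\sum_\eta(\gse,\eta)\eta$. The shuffle product of two series is given, for a word $\eta$ of length $p$, by
\begin{equation}
\label{eq:shuffle}
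  (\gse\shuffle\gse',\eta)=\sum_{P\sqcup Q=\{1,\ldots,p\}}(\gse,\eta_P)(\gse',\eta_Q),
\end{equation}
where $\eta_P$ is the subword of $\eta$ in the positions $P$. For $\gsd=(\gsd_1,\ldots,\gsd_m)\in\re^m\ser$, put $\gsd_0:=0$ and define linear operators on $\re\ser$ by
\[
  \phi_\gsd(x_j)(\gse):=x_j\gse+x_0(\gsd_j\shuffle\gse),\qquad
  \phi_\gsd(x_{j_1}\cdots x_{j_p}):=\phi_\gsd(x_{j_1})\cdots\phi_\gsd(x_{j_p}),
\]
with $\phi_\gsd(\emptyset):=\id$. The \emph{modified composition product} $\modcomp$ and the product $\circledcirc$ of $\gsc,\gsd\in\re^m\ser$ are
\begin{equation}
\label{eq:modcomp}
  (\gsc\modcomp\gsd)_i:=\sum_{\xi\in X^*}(\gsc_i,\xi)\,\phi_\gsd(\xi)(1),\qquad
  \gsc\circledcirc\gsd:=\gsd+\gsc\modcomp\gsd .
\end{equation}
The sum is locally finite, because $\phi_\gsd(\xi)$ produces only words at least as long as $\xi$. If $F_\gsc$ denotes the Fliess operator with generating series $\gsc$ and $I$ the identity operator, the meaning of $\circledcirc$ is that $(I+F_\gsc)\circ(I+F_\gsd)=I+F_{\gsc\circledcirc\gsd}$ \cite{GDE}. Only the definition \eqref{eq:modcomp} is used below.

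\subsection{Hopf algebra of coordinate maps}
\label{ssect:coordinates}

Let $H$ be the polynomial algebra on the coordinate maps $a^i_\eta\colon\gsc\mapsto(\gsc_i,\eta)$, graded by $\deg a^i_\eta:=\deg c^i_\eta$. An element of $H\otimes H$ is a polynomial function of a pair $(\gsc,\gsd)$ and is determined by its values. The \emph{output feedback Hopf algebra} is $H$ with the coproduct characterized by
\begin{equation}
\label{eq:FdB}
  (\Delta a^i_\eta)(\gsc,\gsd)=a^i_\eta(\gsc\circledcirc\gsd).
\end{equation}
That such a coproduct exists is part of the next statement.

\begin{thm}
\label{thm:iso}
The assignment $c^i_\eta\mapsto a^i_\eta$ defines an isomorphism $\HH\to H$ of graded Hopf algebras. In particular, \eqref{eq:forest} is a cancellation free formula for the antipode of $H$.
\end{thm}

\begin{proof}
Identify the two graded algebras by this assignment. It must be shown that the coproduct \eqref{eq:coprod} satisfies \eqref{eq:FdB}. Fix $\gsc,\gsd$, and for $w\in H\otimes H$ set
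\[
  \Gamma(w):=\sum_{\eta\in X^*}(\hat D_\eta w)(\gsc,\gsd)\,\eta .
\]
Separating the first letter of $\eta$, and comparing the iterated Leibniz rule with \eqref{eq:shuffle}, gives respectively
\[
  \Gamma(w)=w(\gsc,\gsd)+\sum_{j=0}^m x_j\Gamma(\hat D_jw),\qquad
  \Gamma(ww')=\Gamma(w)\shuffle\Gamma(w').
\]
Moreover, $\hat D_\eta(\un\otimes y^n)=\un\otimes a^n_\eta$, so $\Gamma(\un\otimes y^n)=\gsd_n$. For fixed $i$, the series $\gse_\xi:=\Gamma(a^i_\xi\otimes\un)$ therefore satisfy
\[
  \gse_\xi=(\gsc_i,\xi)+\sum_{j=0}^m x_j\gse_{\xi x_j}+x_0(\gsd_n\shuffle\gse_{\xi x_n})
          =(\gsc_i,\xi)+\sum_{j=0}^m\phi_\gsd(x_j)(\gse_{\xi x_j}).
\]
Iterating $N$ times yields
\[
  \gse_\emptyset=\sum_{\mathrm{length}(\xi)<N}(\gsc_i,\xi)\,\phi_\gsd(\xi)(1)
  +\sum_{\mathrm{length}(\xi)=N}\phi_\gsd(\xi)(\gse_\xi).
\]
The second sum contains no word shorter than $N$. As $N$ is arbitrary, $\gse_\emptyset=(\gsc\modcomp\gsd)_i$, and so $\Gamma(\Delta y^i)=\gse_\emptyset+\gsd_i=(\gsc\circledcirc\gsd)_i$. By \eqref{eq:DeltaD}, $\hat D_\eta\Delta y^i=\Delta a^i_\eta$, so taking the coefficient of $\eta$ gives \eqref{eq:FdB}.
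\end{proof}

\subsection{Characters and the feedback inverse}

The characters of $H$ are exactly the evaluations at series $\gsc\in\re^m\ser$, and by \eqref{eq:FdB} their convolution corresponds to $\circledcirc$. Theorems~\ref{thm:hopf}, \ref{thm:forest} and \ref{thm:iso} thus also recover the theorem of \cite{GDE} that $(\re^m\ser,\circledcirc)$ is a group. The coefficient of $\eta$ in the $i$-th component of the inverse of $\gsc$ is the forest sum \eqref{eq:forest} for $c^i_\eta$, evaluated at $\gsc$.

The two modified derivations have a familiar interpretation. Think of $D_0+u_nD_n$ as the vector field of a system with inputs $u_n$ and outputs $y^n$. Adding the outputs of a second system to these inputs produces the drift $\hat D_0$. Subtracting the system's own outputs from its inputs produces the drift $\check D_0$. The forest formula is the Leibniz expansion of the Lie derivatives of $-y^i$ along this closed loop.

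\end{document}
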